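\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\U}{\mathcal U}

\title{Controlling Partial Control: Exact Conditions for Reducing Bias with Noisy Confounder Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Observational studies routinely adjust for confounders that are measured with error, in the belief that an imperfect adjustment removes part of the bias. This principle, known as partial control, can fail once a confounder has more than two levels, and only sufficient conditions for it have been available. We give a necessary and sufficient condition. Suppose that the error is nondifferential, that treatment and outcome are monotone in the confounder, and that the measurement has density $k_u$ at confounder level $u$. Partial control is then guaranteed if and only if $\int k_uk_w/k_v\le 1$ for all $u<v<w$. When this fails, the supremum of the integral is exactly the worst-case factor by which adjustment multiplies the bias. The proof expresses the bias through average errors of group probabilities in the cells of a two-by-two table. We also bound how much bias adjustment can remove, and we give exact conditions for several dependent confounders and for unordered confounders. Every Student $t$ error is safe, uniform misclassification among three or more levels is not, and unimodal error can at most double the bias. In a worked example, two instruments of equal accuracy move a spurious risk ratio of 2.00 to 1.05 and to 2.22. Our criterion lets investigators judge an instrument from its error distribution before any outcomes are collected.
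\end{abstract}

\section{Adjustment for Mismeasured Confounders in Health Research}\label{sec:intro}

Disease severity, smoking history and income confound many comparisons of treatments, and they are seldom recorded exactly. Severity may be inferred from billing codes, and income may be perturbed deliberately to protect privacy. The analyst must decide whether to adjust for the noisy version. The usual advice goes back to Greenland (1980): if the error is nondifferential, the adjusted estimate should fall between the crude estimate and the truth. This is called \emph{partial control} of confounding.

The advice is not always correct. Brenner (1993) showed that adjusting for a misclassified confounder with several levels can be worse than ignoring it. Subsequent work has found a growing list of circumstances in which partial control does hold. To our knowledge, it has remained open which measurement mechanisms guarantee it, and how large the damage can be for those that do not. In this paper, we answer both questions for a binary treatment.

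\subsection{Existing conditions for partial control}

Ogburn and VanderWeele (2012) proved partial control for a binary confounder that has no qualitative interaction with treatment. Savitz and Bar\'on (1989) and Nab et al.\ (2019) studied the size of the remaining bias in the binary case. For ordered confounders, the standard assumption is that treatment and outcome are monotone in the confounder. In that setting, Ogburn and VanderWeele (2013) considered misclassification probabilities that taper away from the correct category, coarsened confounders and, under further assumptions, several confounders. Pe\~na et al.\ (2021) and Gabriel et al.\ (2022) gave other sufficient conditions for discrete and dichotomized confounders.

The most general result we know is that of Zhang and Lee (2024), for a scalar confounder. They require the confounder to be stochastically increasing in its measurement. This holds when the measurement has a monotone likelihood ratio, as it does with additive log-concave noise. Kartik et al.\ (2021) proved a closely related inequality under monotone likelihood ratios in their study of Bayesian disagreement. These arguments rest on higher readings indicating higher levels of the confounder. Our criterion needs no ordering of the readings, and it is necessary as well as sufficient.

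\subsection{Use of group probabilities to study the bias}

Part of our motivation comes from a different problem. Wastvedt et al.\ (2024), building on Chen et al.\ (2019), studied assessments of algorithmic fairness in which a probability of group membership replaces an unobserved group indicator. They showed that the resulting bias is governed by the average of probability minus indicator within cells of the confusion matrix, and they used these averages as sensitivity parameters.

Adjusting for a noisy confounder makes the same substitution implicitly, with the levels of the confounder as the groups. Similar cell averages appear here in a different two-by-two table, which classifies confounder levels by high or low treatment propensity and by high or low outcome risk. Monotonicity empties one cell of this table. The bias then depends on the average probability error in a single cell, whose largest possible value we find exactly.

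\section{Statistical framework}\label{sec:framework}

Let $T\in\{0,1\}$ be the treatment, $Y$ an integrable outcome, and $U$ a confounder with values in a Borel set $\U\subseteq\mathbb R$ of at least two points. We observe a proxy $Z$ in place of $U$. Given $U=u$, the proxy has density $k_u(z)$ with respect to a $\sigma$-finite measure written $dz$, so integrals over $z$ are sums for a discrete proxy. We call the jointly measurable function $k$ the \emph{mechanism}. Throughout, the error is nondifferential: $Z$ is independent of $(T,Y)$ given $U$.

Write $e(u)=P(T=1\mid U=u)$, assumed to lie in $(0,1)$, and $m_t(u)=E[Y\mid T=t,U=u]$. The true, crude and adjusted means in arm $t$ are
\[
\theta_t=E[m_t(U)],\qquad \theta_t^c=E[Y\mid T=t],\qquad \theta_t^a=E\{E[Y\mid T=t,Z]\}.
\]
If $U$ is the only confounder, $\theta_t$ is the mean potential outcome under treatment $t$. The three risk differences are $\tau=\theta_1-\theta_0$, $\tau^c=\theta^c_1-\theta^c_0$ and $\tau^a=\theta^a_1-\theta^a_0$. Let $Q_t$ be the law of $U$ given $T=t$, and let $g_t(u)=P(T=t)/P(T=t\mid U=u)$. We assume that $g_t$ and $m_t$ are square integrable under $Q_t$.

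\begin{definition}\label{def:pc}
A \emph{model} is a joint law of $(U,T,Y)$ satisfying these assumptions. It is \emph{monotone} if $e$, $m_0$ and $m_1$ are nondecreasing. A mechanism \emph{guarantees partial control} if, in every monotone model, $\tau^a$ lies in the closed interval with endpoints $\tau$ and $\tau^c$.
\end{definition}

For example, a model is monotone when sicker patients are more likely to be treated and more likely to have the outcome in either arm. Other directions of association are covered by exchanging the treatment labels or negating $Y$.

We orient the biases in the two arms by
\[
B_1^c=\theta_1^c-\theta_1,\quad B_1^a=\theta_1^a-\theta_1,\qquad
B_0^c=\theta_0-\theta_0^c,\quad B_0^a=\theta_0-\theta_0^a,
\]
so that $\tau^c-\tau=B_0^c+B_1^c$ and $\tau^a-\tau=B_0^a+B_1^a$. When $B_t^c>0$, the \emph{residual fraction} in arm $t$ is $\rho_t=B_t^a/B_t^c$. We also put $f_1=-g_1$ and $f_0=g_0$. Both are increasing transformations of the propensity $e$.

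To see the connection with group probabilities, let $U$ be discrete and $\pi_u=P(U=u\mid T=t,Z)$. Then $\theta_t=\sum_u E[I(U=u)]\,m_t(u)$, whereas $\theta_t^a=\sum_u E[\pi_u]\,m_t(u)$. Adjustment replaces each indicator by a probability.

\section{Methods to determine the bias of adjusted estimators}\label{sec:methods}

We first derive an expression for the bias and a sensitivity analysis based on it. We then find the worst case for a given mechanism, which yields the criterion for partial control. Finally, we treat several confounders and unordered confounders. All proofs are in the supporting information at the end of the paper.

\subsection{Bias of the adjusted estimator}

Fix an arm $t$ and write $Q=Q_t$. For a set $S\subseteq\U$ with $Q(S)>0$, let $k_S=\int_S k_u\,dQ(u)/Q(S)$ be the density of the proxy among members of the arm with $U\in S$. Let $\pi_S=P(U\in S\mid T=t,Z)$.

\begin{definition}\label{def:eps}
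For disjoint sets $L,R\subseteq\U$, the \emph{cell error} is the average error of the group probability $\pi_R$ in the cell $L$:
\[
\epsilon(L,R)=E[\pi_R-I(U\in R)\mid T=t,\ U\in L].
\]
We set $\epsilon(L,R)=0$ if $Q(L)=0$.
\end{definition}

This is the analogue of the sensitivity parameters of Wastvedt et al.\ (2024). Theorem~\ref{thm:cell} shows that such errors account for all of the remaining bias.

\begin{theorem}\label{thm:cell}
In a monotone model, define for real $r,s$ the cells
\[
L_{rs}=\{u: f_t(u)\le r,\ m_t(u)\le s\},\qquad R_{rs}=\{u: f_t(u)>r,\ m_t(u)>s\}.
\]
Then
\begin{equation}\label{eq:cell}
B_t^c=\iint Q(L_{rs})\,Q(R_{rs})\,dr\,ds,\qquad
B_t^a=\iint Q(L_{rs})\,\epsilon(L_{rs},R_{rs})\,dr\,ds.
\end{equation}
Hence $\rho_t$ is a weighted average, over these pairs of cells, of
\begin{equation}\label{eq:rho}
\rho_Q(L,R)=\frac{\epsilon(L,R)}{Q(R)}=\int\frac{k_L\,k_R}{k_{\U}}\,dz.
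\end{equation}
Conversely, let $Q$ be any law on $\U$, and let $L$ be a lower set and $R$ a disjoint upper set, both of positive probability. Then $\rho_1=\rho_Q(L,R)$ in some monotone model with $Q_1=Q$.
\end{theorem}

For example, let $U$ be mild, moderate or severe disease. If propensity rises only from mild to moderate and risk rises only from moderate to severe, then $L$ is the mild group and $R$ is the severe group. The residual fraction is the average probability of severe disease assigned to mild patients, divided by the prevalence of severe disease in the arm. Adjustment does harm in that arm when the proxy makes mild patients look more likely to be severe than a patient chosen at random.

\subsection{Sensitivity analysis for the remaining bias}

When $\tau^c>\tau$, the overall residual fraction $\rho=(\tau^a-\tau)/(\tau^c-\tau)$ is a weighted average of the fractions in the two arms. If $\rho\ne1$, then
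\begin{equation}\label{eq:sens}
\tau=\tau^a-\frac{\rho}{1-\rho}\,(\tau^c-\tau^a).
\end{equation}
Both $\tau^c$ and $\tau^a$ are estimable. A range for $\rho$ inside $[0,1)$ therefore gives a range for $\tau$, and only its two endpoints need to be evaluated. With validation data on $(U,Z,T)$, Theorem~\ref{thm:cell} supplies such a range as the smallest and largest values of \eqref{eq:rho} in the two arms. The next subsection gives limits that depend on the mechanism alone.

\subsection{Bias bounds and the criterion for partial control}

\begin{definition}\label{def:omega}
For $u<v<w$ in $\U$, let
\[
\omega(u,v,w)=\int\frac{k_u(z)\,k_w(z)}{k_v(z)}\,dz,
\]
where $0/0=0$ and $x/0=\infty$ for $x>0$. The \emph{amplification factor} and the \emph{floor} of the mechanism are
\[
\Lambda=\max\Big\{1,\ \sup_{u<v<w}\omega(u,v,w)\Big\},\qquad
\lambda=\inf_{u<w}\Big(\int\sqrt{k_uk_w}\,dz\Big)^2 .
\]
We take $\Lambda=1$ if $\U$ has only two points. Upper bounds involving $\Lambda=\infty$ are read as vacuous.
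\end{definition}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] In every monotone model and in each arm,
\[
0\le\lambda B_t^c\le B_t^a\le\Lambda B_t^c .
\]
\item[(b)] For any $u<v<w$, there is a sequence of monotone models along which both $\rho_0$ and $\rho_1$ tend to $\omega(u,v,w)$. These models have a binary outcome, no treatment effect, and $1/3\le e\le2/3$.
\item[(c)] The mechanism guarantees partial control if and only if
\begin{equation}\label{eq:criterion}
\omega(u,v,w)\le1\quad\text{for all }u<v<w.
\end{equation}
For binary outcomes, the same is true of the risk ratio and the odds ratio. If \eqref{eq:criterion} fails, the supremum of $(\tau^a-\tau)/(\tau^c-\tau)$ over monotone models with $\tau^c\ne\tau$ equals $\Lambda$.
\end{enumerate}
\end{theorem}

When the densities have a common support, $\omega(u,v,w)-1$ is the covariance of the likelihood ratios $k_u/k_v$ and $k_w/k_v$ among people at level $v$. The criterion thus says that evidence for a lower level and evidence for a higher level must not be positively correlated. If $U$ is discrete with prevalences $p_u$, and calibrated probabilities $\bar\pi_u=P(U=u\mid Z)$ are available, Bayes' rule gives
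\[
\omega(u,v,w)=\frac{p_v}{p_up_w}\,E\Big[\frac{\bar\pi_u\bar\pi_w}{\bar\pi_v}\Big].
\]
In that case the criterion can be checked without observing $U$.

Part (a) also bounds the true effect. Rearranging it gives
\begin{equation}\label{eq:onesided}
\tau\le\frac{\tau^a-\lambda\tau^c}{1-\lambda}\quad(\lambda<1),\qquad\qquad
\tau\le\frac{\Lambda\tau^c-\tau^a}{\Lambda-1}\quad(1<\Lambda<\infty).
\end{equation}
For example, a binary proxy with sensitivity and specificity $0.9$ has $\lambda=0.36$. At least 36\% of the bias survives adjustment, with equality in an arm where the confounder has prevalence one half. The floor is also sharp for $N(0,\sigma^2)$ error on $\U=[0,D]$, by part (b), because $\omega(0,D/2,D)=\exp\{-D^2/(4\sigma^2)\}=\lambda$.

Proposition~\ref{prop:examples} evaluates the criterion for common mechanisms.

\begin{proposition}\label{prop:examples}
\begin{enumerate}
\item[(i)] If $Z$ is real and $k_u(z)k_v(z')\ge k_u(z')k_v(z)$ whenever $u<v$ and $z<z'$, then $\Lambda=1$.
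\item[(ii)] If $Z=U+N$, where $N$ is independent noise with a density $p$ such that $1/p:\mathbb R\to(0,\infty]$ is convex, then $\Lambda=1$. This includes every log-concave density and every Student $t$ density.
\item[(iii)] If $k_v\ge\min(k_u,k_w)$ whenever $u<v<w$, then $\Lambda\le2$. This includes every unimodal additive noise.
\item[(iv)] Suppose there are at least three levels, the correct one is reported with probability $\alpha>0$, and each other one with probability $\beta>0$. Then $\Lambda=1+(\alpha-\beta)^2/\alpha$.
\item[(v)] For additive noise $(1-\eta)N(0,1)+\eta N(0,\sigma^2)$ on $\U=\mathbb R$, with $0<\eta<1$, we have $\liminf_{\sigma\to\infty}\Lambda\ge2(1-\eta)$.
\item[(vi)] If $Z$ consists of $n$ conditionally independent readings from one mechanism, its amplification factor is $\Lambda^n$ and its floor is $\lambda^n$.
\end{enumerate}
\end{proposition}

Part (i) recovers the known monotone likelihood ratio result. Part (ii) goes beyond arguments based on stochastic monotonicity. With Student $t$ noise and a bounded confounder, the law of $U$ given $Z=z$ returns to its marginal law as $z\to\pm\infty$, yet partial control always holds. By (v), a small proportion of gross errors can nevertheless destroy the guarantee.

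Part (iv) covers the usual randomized response design, which violates the criterion whenever it is informative. As $\alpha\to1$ its amplification factor tends to 2, so the constant in (iii) is sharp. Its probabilities never increase away from the correct category, and an arbitrarily small perturbation makes them strictly decrease. Decay of this kind is therefore not enough for partial control. What it ensures, by (iii), is that the bias is at most doubled. Finally, (vi) shows that repeating an unsafe measurement makes the worst case exponentially worse.

\subsection{Several dependent confounders}

Now let $U=(U_1,\dots,U_d)$ take values in $\prod_j\U_j$, and interpret monotonicity coordinatewise. Suppose $Z=(Z_1,\dots,Z_d)$ has conditional density $\prod_j k^{(j)}_{u_j}(z_j)$, where the $j$th mechanism has constants $\Lambda_j$ and $\lambda_j$. An unmeasured confounder corresponds to a constant $Z_j$, for which $\Lambda_j=\lambda_j=1$.

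A law is \emph{multivariate totally positive of order two} (MTP$_2$) if it has a density $q$, with respect to a product of $\sigma$-finite measures, such that $q(x\vee y)\,q(x\wedge y)\ge q(x)\,q(y)$ for all $x,y$. Examples are independent variables and normal vectors with nonnegative partial correlations.

\begin{theorem}\label{thm:multi}
\begin{enumerate}
\item[(a)] In a monotone model in which $Q_t$ is MTP$_2$,
\[
0\le\Big(\prod_j\lambda_j\Big)B_t^c\le B_t^a\le\Big(\prod_j\Lambda_j\Big)B_t^c .
\]
\item[(b)] If $\prod_j\Lambda_j>1$, this product is the supremum of $(\tau^a-\tau)/(\tau^c-\tau)$ over monotone models with $\tau^c\neq\tau$ in which $Q_0$ and $Q_1$ are MTP$_2$. Partial control therefore holds throughout this class if and only if every mechanism satisfies \eqref{eq:criterion}.
\item[(c)] Let $\U$ be finite, and let $Q$ be a strictly positive law that is not MTP$_2$. Then there are mechanisms with every $\Lambda_j=1$, and a monotone model with $Q_1=Q$, for which $\tau^a$ is not between $\tau$ and $\tau^c$.
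\end{enumerate}
\end{theorem}

Thus neither the condition on the mechanisms nor, for strictly positive laws on a finite grid, the condition on dependence can be relaxed. The latter concerns dependence \emph{within} treatment arms. Confounders that are independent in the population can be negatively dependent within an arm, a phenomenon related to bias amplification by instruments (Ding et al., 2017). If the log odds of treatment is additive in the confounders, $Q_1$ and $Q_0$ differ by a product of univariate factors, so only one arm needs to be checked.

\subsection{Unordered confounders}

For a confounder such as race and ethnicity, there may be no ordering in which both treatment and outcome are monotone. Only one kind of measurement is then safe. We call a mechanism on a finite set an \emph{erasure mechanism} if almost every possible reading $z$ either has $k_u(z)>0$ for exactly one $u$, or has the same value of $k_u(z)$ for all $u$. In other words, the confounder is either observed exactly or missing completely at random.

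\begin{theorem}\label{thm:nominal}
Let $\U$ be finite with at least three levels. The following are equivalent.
\begin{enumerate}
\item[(a)] In every model, monotone or not, $\tau^a$ lies between $\tau$ and $\tau^c$.
\item[(b)] There is a finite $C$ such that $|\tau^a-\tau|\le C|\tau^c-\tau|$ in every model.
\item[(c)] The mechanism is an erasure mechanism.
\end{enumerate}
\end{theorem}

\section{Numerical study}\label{sec:numerical}

In this section, we examine how quickly the worst case is approached. The numbers are evaluations of \eqref{eq:rho} and involve no sampling. We take three levels, uniform misclassification with $\alpha=0.8$ and $\beta=0.1$, and cells $L=\{1\}$ and $R=\{3\}$. The law of the confounder in the arm is $Q=(\eta,1-2\eta,\eta)$. Here $\Lambda=1.6125$ and $\lambda\approx0.443$, and a single reading gives
\[
\rho_Q(L,R)=\frac{0.16}{0.1+0.7\eta}+\frac{0.01}{0.8-1.4\eta}.
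\]

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
\toprule
Share $\eta$ of each extreme level & $1/3$ & $0.10$ & $0.05$ & $0.01$ & $\eta\to0$\\
\midrule
One reading & 0.51 & 0.96 & 1.20 & 1.51 & 1.61\\
Two independent readings & 0.34 & 0.75 & 1.10 & 1.95 & 2.60\\
\bottomrule
\end{tabular}
\caption{Residual fraction in one arm. Values above one mean that adjustment increases the bias.}\label{tab:rho}
\end{table}

Table~\ref{tab:rho} shows that one reading removes about half of the bias when the levels are equally common. Adjustment is already harmful when each extreme level makes up 5\% of the arm. At 1\%, a second reading adds to the harm.

\section{Case study: confounding by disease severity}\label{sec:case}

We construct a hypothetical study in which half of the patients receive a treatment that has no effect. The proportions with mild, moderate and severe disease are $(0.01,0.98,0.01)$ among the treated and $(0.505,0.49,0.005)$ among the untreated. The propensities are then about $0.02$, $2/3$ and $2/3$. The outcome occurs exactly in the severe patients, so the true risk is $0.0075$ under either treatment and $B_0^c=B_1^c=0.0025$. The adjusted risk ratio is $(3+\rho_1)/(3-\rho_0)$.

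We compare two instruments, each correct with probability $0.8$ at every level. The first errs only into adjacent categories, and its misclassification matrix has rows $(0.8,0.2,0)$, $(0.1,0.8,0.1)$ and $(0,0.2,0.8)$. The second is the uniform mechanism of Section~\ref{sec:numerical}.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
Adjustment & $\omega(1,2,3)$ & $\rho_1$ & $\rho_0$ & Risk ratio\\
\midrule
None & 1 & 1 & 1 & 2.00\\
Adjacent errors & 0.05 & 0.051 & 0.081 & 1.05\\
Uniform errors & 1.61 & 1.508 & 0.972 & 2.22\\
Uniform errors, two readings & 2.60 & 1.949 & 0.843 & 2.29\\
\bottomrule
\end{tabular}
\caption{Estimated effect of a treatment whose true risk ratio is 1.}\label{tab:case}
\end{table}

Table~\ref{tab:case} shows that the first instrument removes nearly all of the spurious association, while the second strengthens it. Accuracy does not distinguish the two instruments, but $\omega$ does. With one uniform reading, the risk difference rises from $0.0050$ to $0.0062$, which an investigator might take as support for a real effect. Under monotonicity, the second bound in \eqref{eq:onesided} shows instead that $\tau<0.0031$.

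\section{Discussion}\label{sec:discussion}

Under monotone confounding, one family of integrals decides whether a nondifferential measurement guarantees partial control and gives the exact worst case when it does not. The same integrals govern several confounders that are totally positive within arms. For an unordered confounder with three or more levels, no guarantee is possible unless the measurement is an erasure.

The bounds carry over to two other common targets. For the effect of treatment on the treated, the crude and adjusted biases are $B_0^c/P(T=1)$ and $B_0^a/P(T=1)$, so the residual fraction is $\rho_0$. If other covariates are measured exactly and our assumptions hold within their strata with the same mechanism, the inequalities hold in each stratum and can be averaged.

Our results have limits. The worst case in Theorem~\ref{thm:main} is approached when the extreme levels are rare, and the absolute bias may then be small. A mechanism that violates \eqref{eq:criterion} can still be useful in a given population, and Theorem~\ref{thm:cell} says when. Nondifferential error is essential, and it is doubtful for proxies built from variables, such as place of residence, that may affect the outcome directly. We have also considered only population values under full standardization. Exact criteria for regression coefficients, Mantel--Haenszel summaries and continuous treatments remain to be found.

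\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Brenner, H. (1993). Bias due to non-differential misclassification of polytomous confounders. \emph{Journal of Clinical Epidemiology} 46, 57--63.

Chen, J., Kallus, N., Mao, X., Svacha, G., and Udell, M. (2019). Fairness under unawareness: assessing disparity when protected class is unobserved. \emph{Conference on Fairness, Accountability, and Transparency}, 339--348.

Ding, P., VanderWeele, T. J., and Robins, J. M. (2017). Instrumental variables as bias amplifiers with general outcome and confounding. \emph{Biometrika} 104, 291--302.

Fortuin, C. M., Kasteleyn, P. W., and Ginibre, J. (1971). Correlation inequalities on some partially ordered sets. \emph{Communications in Mathematical Physics} 22, 89--103.

Gabriel, E. E., Pe\~na, J. M., and Sj\"olander, A. (2022). Bias attenuation results for dichotomization of a continuous confounder. \emph{Journal of Causal Inference} 10, 515--526.

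Greenland, S. (1980). The effect of misclassification in the presence of covariates. \emph{American Journal of Epidemiology} 112, 564--569.

Karlin, S. and Rinott, Y. (1980). Classes of orderings of measures and related correlation inequalities. I. Multivariate totally positive distributions. \emph{Journal of Multivariate Analysis} 10, 467--498.

Kartik, N., Lee, F. X., and Suen, W. (2021). Information validates the prior: a theorem on Bayesian updating and applications. \emph{American Economic Review: Insights} 3, 165--182.

Lehmann, E. L. (1966). Some concepts of dependence. \emph{Annals of Mathematical Statistics} 37, 1137--1153.

Nab, L., Groenwold, R. H. H., van Smeden, M., and Keogh, R. H. (2019). Sensitivity analysis for bias due to a misclassified confounding variable in marginal structural models. arXiv:1912.05800.

Ogburn, E. L. and VanderWeele, T. J. (2012). On the nondifferential misclassification of a binary confounder. \emph{Epidemiology} 23, 433--439.

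Ogburn, E. L. and VanderWeele, T. J. (2013). Bias attenuation results for nondifferentially mismeasured ordinal and coarsened confounders. \emph{Biometrika} 100, 241--248.

Pe\~na, J. M., Balgi, S., Sj\"olander, A., and Gabriel, E. E. (2021). On the bias of adjusting for a non-differentially mismeasured discrete confounder. \emph{Journal of Causal Inference} 9, 229--249.

Savitz, D. A. and Bar\'on, A. E. (1989). Estimating and correcting for confounder misclassification. \emph{American Journal of Epidemiology} 129, 1062--1071.

Wastvedt, S., Snoke, J., Agniel, D., Lai, J., Elliott, M. N., and Martino, S. C. (2024). De-biasing the bias: methods for improving disparity assessments with noisy group measurements. arXiv:2402.13391.

Zhang, J. and Lee, J. (2024). A general condition for bias attenuation by a nondifferentially mismeasured confounder. arXiv:2409.12928.

\endgroup

\section*{Supporting Information}

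\subsection*{Appendix A: Covariance form of the bias and proof of Theorem~\ref{thm:cell}}

For a law $Q$ on $\U$, let $(U,Z)$ have joint law $Q(du)\,k_u(z)\,dz$. For square integrable $f$ and $h$, put
\[
V^c_Q(f,h)=\Cov\{f(U),h(U)\},\qquad V^a_Q(f,h)=E\big[\Cov\{f(U),h(U)\mid Z\}\big].
\]
Lemma~\ref{lem:cov} holds for scalar, vector and unordered confounders.

\begin{lemma}\label{lem:cov}
(a) In every model, $B_t^c=V^c_{Q_t}(f_t,m_t)$ and $B_t^a=V^a_{Q_t}(f_t,m_t)$.

(b) For any $Q$ and bounded $f,h$, there are a $\gamma>0$ and a model with $Q_1=Q$ such that $B_0^c=B_0^a=0$, $B_1^c=\gamma V_Q^c(f,h)$ and $B_1^a=\gamma V_Q^a(f,h)$. The model is monotone if $f$ and $h$ are nondecreasing.
\end{lemma}

\begin{proof}
(a) Write $E_t$ for expectation given $T=t$. Since the error is nondifferential, $(U,Z)$ has law $Q_t(du)k_u(z)dz$ in arm $t$, and $E[Y\mid T=t,Z]=E_t[m_t\mid Z]$. The population law of $(U,Z)$ has density $g_t(U)$ with respect to this law, and $E_t[g_t]=1$. Thus
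\[
\theta_t=E_t[g_tm_t],\qquad \theta_t^c=E_t[g_t]\,E_t[m_t],\qquad
\theta_t^a=E_t\{E_t[g_t\mid Z]\,E_t[m_t\mid Z]\}.
\]
Subtracting, and using $f_1=-g_1$ and $f_0=g_0$, proves (a).

(b) Put $g=1-\gamma(f-\int f\,dQ)$, with $\gamma>0$ so small that $1/2\le g\le3/2$. Let $U$ have law $g\,dQ$, and take $e=1/(4g)$, $m_1=h$ and $m_0=0$. Then $P(T=1)=1/4$, $Q_1=Q$ and $g_1=g$. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cell}]
Let $f,h$ be nondecreasing and square integrable under $Q$, and define $L=L_{rs}$ and $R=R_{rs}$ from them as in the theorem. Hoeffding's identity (Lehmann, 1966) states that
\[
\Cov(f,h)=\iint\Cov\{I(f>r),I(h>s)\}\,dr\,ds .
\]
The covariance of two indicators is $p_{00}p_{11}-p_{01}p_{10}$, where the $p_{ij}$ are the probabilities of the four cells. The sets $\{f\le r\}$ and $\{h\le s\}$ are lower sets of a totally ordered set, so they are nested and one off-diagonal cell is empty. The integrand is therefore $Q(L)Q(R)$.

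Under the conditional law of $U$ given $Z$, the same argument gives the integrand $\pi_L\pi_R$. Since $L$ and $R$ are disjoint,
\[
E[\pi_L\pi_R]=E[I(U\in L)\,\pi_R]=Q(L)\,\epsilon(L,R).
\]
Tonelli's theorem yields
\begin{equation}\label{eq:V}
V_Q^c(f,h)=\iint Q(L)Q(R)\,dr\,ds,\qquad V_Q^a(f,h)=\iint Q(L)\,\epsilon(L,R)\,dr\,ds .
\end{equation}
The second integrand vanishes whenever the first does. Together with Lemma~\ref{lem:cov}(a), this proves \eqref{eq:cell}. Bayes' rule gives $\pi_S=Q(S)k_S/k_\U$, and $Z$ has density $k_\U$, so $E[\pi_L\pi_R]=Q(L)Q(R)\int k_Lk_R/k_\U\,dz$. This proves \eqref{eq:rho}. For the converse, apply Lemma~\ref{lem:cov}(b) with $f=I(u\notin L)$ and $h=I(u\in R)$.
\end{proof}

\subsection*{Appendix B: Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:examples}}

\begin{lemma}\label{lem:scalar}
For every law $Q$ on $\U\subseteq\mathbb R$ and all nondecreasing, square integrable $f,h$,
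\[
0\le\lambda V_Q^c(f,h)\le V_Q^a(f,h)\le\Lambda V_Q^c(f,h).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:V}, it suffices to show that $\lambda\le\rho_Q(L,R)\le\Lambda$ for a lower set $L$ and a disjoint upper set $R$, both of positive probability. Let $Q_L$ and $Q_R$ be $Q$ conditioned on these sets. Put $M=\U\setminus(L\cup R)$, so that $u<v<w$ whenever $u\in L$, $v\in M$ and $w\in R$.

For the upper bound, write $k_\U$ as the average
\[
k_\U=Q(L)\,k_L+Q(R)\,k_R+\int_M k_v\,dQ(v).
\]
At each $z$ with $k_L(z)k_R(z)>0$, Jensen's inequality for $x\mapsto1/x$ gives
\[
\frac{k_Lk_R}{k_\U}\le Q(L)\,k_R+Q(R)\,k_L+\int_M\frac{k_Lk_R}{k_v}\,dQ(v).
\]
At other $z$ the left side is zero. We integrate over $z$, expand $k_L$ and $k_R$ in the last term, and apply Tonelli's theorem:
\begin{align*}
\rho_Q(L,R)&\le Q(L)+Q(R)+\int_M\iint\omega(u,v,w)\,dQ_L(u)\,dQ_R(w)\,dQ(v)\\
&\le Q(L)+Q(R)+Q(M)\Lambda\ \le\ \Lambda .
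\end{align*}

For the lower bound, note that for $Q$-almost every $u$, the density $k_u$ vanishes almost everywhere on $\{k_\U=0\}$. Since $\int k_\U\,dz=1$, the Cauchy--Schwarz inequality gives
\[
\int\frac{k_uk_w}{k_\U}\,dz\ge\Big(\int\sqrt{k_uk_w}\,dz\Big)^2\ge\lambda
\]
for almost all $u\in L$ and $w\in R$. Averaging over $Q_L$ and $Q_R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemmas~\ref{lem:cov} and~\ref{lem:scalar}.

For (b), give $u,v,w$ the probabilities $\eta,1-2\eta,\eta$. Take
\[
e(x)=\tfrac13+\tfrac13I(x\ge v),\qquad m_0(x)=m_1(x)=\tfrac14+\tfrac12I(x\ge w),
\]
with a binary outcome that treatment does not affect. In each arm $B_t^c>0$, and the only pair of cells contributing to \eqref{eq:cell} is $L=\{u\}$, $R=\{w\}$. Hence
\[
\rho_t=\int\frac{k_uk_w}{Q_t\{u\}k_u+Q_t\{v\}k_v+Q_t\{w\}k_w}\,dz .
\]
As $\eta\to0$, we have $Q_t\{v\}\to1$. Fatou's lemma gives $\liminf\rho_t\ge\omega(u,v,w)$, and directly $\rho_t\le\omega(u,v,w)/Q_t\{v\}$. This proves (b), including the case $\omega=\infty$.

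For (c), if \eqref{eq:criterion} holds, then (a) gives $\theta_1\le\theta_1^a\le\theta_1^c$ and $\theta_0^c\le\theta_0^a\le\theta_0$. If it fails, (b) gives a model with $\theta_1<\theta_1^c<\theta_1^a$ and $\theta_0^a<\theta_0^c<\theta_0$, all in $[1/4,3/4]$. Each of the three effect measures is strictly increasing in the treated mean and strictly decreasing in the untreated mean, which proves the equivalence. The overall residual fraction is a weighted average of the fractions in the two arms, so (a) and (b) also identify its supremum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Fix $u<v<w$.

(i) Suppose $k_v(z)=0<k_u(z)k_w(z)$, and choose $z'$ with $k_v(z')>0$. If $z'>z$, the hypothesis fails for the levels $v,w$. If $z'<z$, it fails for $u,v$. So no such $z$ exists. On $\{k_v>0\}$, the ratio $k_u/k_v$ is nonincreasing and $k_w/k_v$ is nondecreasing, and each has mean at most one under $k_v$. By Chebyshev's inequality for oppositely ordered functions, their product has mean at most one.

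(ii) Write $v=\xi u+(1-\xi)w$ with $0<\xi<1$. Convexity gives $1/k_v\le\xi/k_u+(1-\xi)/k_w$. Hence $k_uk_w/k_v\le\xi k_w+(1-\xi)k_u$, and the right side integrates to one. If $p$ is log-concave, $1/p$ is the exponential of a convex function. For the $t$ density with $\nu>0$ degrees of freedom, $1/p$ is proportional to the $(\nu+1)$th power of the positive convex function $(1+x^2/\nu)^{1/2}$. In both cases $1/p$ is convex.

(iii) Here $k_uk_w/k_v\le\max(k_u,k_w)\le k_u+k_w$.

(iv) With $K$ levels, $\alpha+(K-1)\beta=1$ and
\[
\omega(u,v,w)=2\alpha+\beta^2/\alpha+(K-3)\beta=1+(\alpha-\beta)^2/\alpha .
\]

(v) Let $p$ be the noise density, let $\phi$ be the standard normal density, and put $b=\sqrt\sigma$. By symmetry,
\[
\omega(-b,0,b)=2\int_{-b}^\infty p(y)\,\frac{p(2b+y)}{p(b+y)}\,dy .
\]
For fixed $y$, both $\sigma p(b+y)$ and $\sigma p(2b+y)$ tend to $\eta\phi(0)$ as $\sigma\to\infty$. Since $p\ge(1-\eta)\phi$, Fatou's lemma gives the claim.

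(vi) Both integrals in Definition~\ref{def:omega} factor over the readings.
\end{proof}

\subsection*{Appendix C: Proof of Theorem~\ref{thm:multi}}

We use the FKG inequality (Fortuin et al., 1971; Karlin and Rinott, 1980): under an MTP$_2$ law, any two bounded, coordinatewise nondecreasing functions have nonnegative covariance.

\begin{proof}[Proof of (a)]
Let $Q$ be MTP$_2$, and first let $f,h$ be bounded and nondecreasing. Define
\[
V_j=E[\Cov(f,h\mid Z_1,\dots,Z_j)],\qquad j=0,\dots,d,
\]
so that $V_0=V_Q^c(f,h)\ge0$ and $V_d=V_Q^a(f,h)$. We show that $\lambda_jV_{j-1}\le V_j\le\Lambda_jV_{j-1}$.

Condition on $Z_1,\dots,Z_{j-1}$, and take all moments in the rest of this step under the conditional law. The density of $U$ is multiplied by univariate factors, so it remains MTP$_2$. The conditional density of $Z_j$ given $U$ is still $k^{(j)}_{U_j}$.

Let $\bar f(x)=E[f\mid U_j=x]$ and $\bar h(x)=E[h\mid U_j=x]$, defined on the set $D$ where the marginal density of $U_j$ is positive and finite. This set has probability one. For $x<x'$ in $D$, restrict the $j$th coordinate to $\{x,x'\}$, with counting measure, and normalize the density. The result is MTP$_2$, and FKG applied to $f$ and $I(U_j=x')$ gives $\bar f(x)\le\bar f(x')$. The same holds for $\bar h$. FKG applied on each section $\{U_j=x\}$ also gives
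\[
W=E[\Cov(f,h\mid U_j)]\ge0 .
\]
Since $Z_j$ is independent of $U$ given $U_j$, the law of total covariance yields
\[
\Cov(f,h)=W+\Cov(\bar f,\bar h),\qquad
E[\Cov(f,h\mid Z_j)]=W+E[\Cov(\bar f,\bar h\mid Z_j)] .
\]
We apply Lemma~\ref{lem:scalar} to $\bar f,\bar h$ on $D$. Because $\lambda_j\le1\le\Lambda_j$ and $W\ge0$,
\[
\lambda_j\Cov(f,h)\le E[\Cov(f,h\mid Z_j)]\le\Lambda_j\Cov(f,h).
\]
Averaging over $Z_1,\dots,Z_{j-1}$ proves the inequality for $V_j$, and we then iterate over $j$.

Truncation preserves monotonicity, and $V^c_Q$ and $V^a_Q$ are continuous on $L^2(Q)$. The bounds therefore extend to square integrable $f,h$. Lemma~\ref{lem:cov}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
For each $j$ with $\Lambda_j>1$, choose $u_j<v_j<w_j$ with $\omega_j(u_j,v_j,w_j)>1$. For the other coordinates, take $u_j=v_j=w_j$. Use the three-point model from the proof of Theorem~\ref{thm:main}(b) on the vectors $u,v,w$, letting $e$ and $m_t$ depend on one coordinate with $\Lambda_j>1$. This model is monotone on the product space. Both arm laws are supported on a chain, so both are MTP$_2$. The limiting residual fraction factors as
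\[
\prod_{j:\Lambda_j>1}\omega_j(u_j,v_j,w_j),
\]
whose supremum over the choices of triples is $\prod_j\Lambda_j$. Part (a) supplies the matching upper bound.
\end{proof}

\begin{proof}[Proof of (c)]
A function on a finite grid is supermodular if all its adjacent mixed second differences are nonnegative. Applying this to $\log Q$, we find two coordinates, say the first two, and a square
\[
S=\{x_1,x_1'\}\times\{x_2,x_2'\}\times\{y\}
\]
on which $U_1$ and $U_2$ have negative conditional covariance. Here $x_i<x_i'$ are adjacent levels and $y$ fixes the other coordinates. For $i=1,2$, let $Z_i$ merge $x_i$ with $x_i'$ and report all other levels exactly. Let $Z_j=U_j$ for $j\ge3$. Each $\Lambda_j$ equals one by Proposition~\ref{prop:examples}(i), and $S$ is the set on which $Z$ takes one particular value.

Suppose first that $S\ne\U$. Number the possible values of $Z$ by distinct integers in an order extending the coordinatewise order. Let $\psi(u)$ be the number of the value produced by $u$. For $N\ge1$, put
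\[
f=N\psi+I(u\in S,\ u_1=x_1'),\qquad h=N\psi+I(u\in S,\ u_2=x_2').
\]
Both functions are nondecreasing. Indeed, the indicators are nondecreasing within $S$, and on moving upward to a different value of $Z$, the term $N\psi$ rises by at least one. Given $Z$, both functions are constant except on $S$. So $V_Q^a(f,h)$ is negative and does not depend on $N$. On the other hand, $V_Q^c(f,h)=N^2\Var(\psi)+O(N)$ is positive for large $N$. By Lemma~\ref{lem:cov}(b), there is a monotone model with $\tau^a<\tau<\tau^c$.

If $S=\U$, there are two binary confounders with negative covariance. Let $Z_1$ be constant and $Z_2=U_2$. Take $f=u_1$ and $h=u_2+\kappa u_1$, where $\kappa=-\Cov(U_1,U_2)/\Var(U_1)>0$. Then $V_Q^c(f,h)=0$, whereas $V_Q^a(f,h)=\kappa E[\Var(U_1\mid U_2)]>0$. Lemma~\ref{lem:cov}(b) now gives $\tau^a>\tau=\tau^c$.
\end{proof}

\subsection*{Appendix D: Proof of Theorem~\ref{thm:nominal}}

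\begin{proof}
Clearly (a) implies (b). Assume (b). By Lemma~\ref{lem:cov}(b), $V_Q^c(f,h)=0$ implies $V_Q^a(f,h)=0$. Fix distinct levels $u,v,w$ and a strictly positive law $Q$, and put $q=\sum_xQ\{x\}k_x$. Take
\[
f=I(U=u),\qquad h=\frac{I(U=w)}{Q\{w\}}-\frac{I(U=v)}{Q\{v\}}.
\]
Since $fh=0$ and $E[h]=0$, we have $V_Q^c(f,h)=0$. Therefore
\[
0=V_Q^a(f,h)=-Q\{u\}\int\frac{k_u(k_w-k_v)}{q}\,dz .
\]
The integral converges absolutely because each $k_x/q$ is bounded.

Now move a mass $\delta\in(0,Q\{v\})$ from $v$ to $w$. The same identity holds with $q'=q+\delta(k_w-k_v)$ in place of $q$. Subtracting the two integrals gives
\[
\int\frac{k_u(k_w-k_v)^2}{q\,q'}\,dz=0 .
\]
Thus, for almost every $z$, $k_u(z)>0$ implies that all levels other than $u$ have the same density at $z$. If two different levels have positive density at $z$, we apply this to each of them. A third level then links the two conclusions, so all the densities at $z$ are equal. This proves (c).

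Finally, assume (c). The readings at which all densities agree have the same total probability $\kappa$ under every level, and they leave the law of $U$ unchanged. Every other reading determines $U$. Hence $V_Q^a=\kappa V_Q^c$ for all $Q$, and Lemma~\ref{lem:cov}(a) gives $\tau^a-\tau=\kappa(\tau^c-\tau)$ with $0\le\kappa\le1$. This proves (a).
\end{proof}

\end{document}
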